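# Estimation of BLP models with high-dimensional random coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the Berry, Levinsohn, and Pakes (1995) model when every product characteristic carries a Gaussian random coefficient and characteristics may outnumber markets. The data are market-level, the coefficients may be correlated, and the characteristics may be endogenous. First, we prove that a fixed finite set of polynomials in the cost shocks, used as instruments, makes the BLP moment function monotone on the entire parameter space. Global identification follows without a rank or completeness condition. Second, a penalized iteration with polynomially many steps is consistent from any starting point without sparsity, and attains the minimax rate under sparsity. Third, average price elasticities admit $\sqrt T$ inference. The results require independent cost shocks and either an analytic price response or shocks with wide support.

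## 1 Introduction

In the BLP model, the covariance matrix of the random coefficients determines which products are close substitutes. Applications put random coefficients on a handful of characteristics, although text and image data now supply hundreds. Jin (2026) allows many characteristics in mean utility, keeps the random part low-dimensional, and names high-dimensional random coefficients as an open extension.

Two obstacles stand in the way, and both are present even with few random coefficients. One is identification. Estimation theory for the model assumes that the moment conditions have a unique root, and Jin and Xie (2026) show that this can fail even with the optimal instrument. The other is computation. The GMM criterion is nonconvex (Knittel and Metaxoglou, 2014), and the cost of a grid search is exponential in the number of nonlinear parameters.

The first contribution removes both obstacles through the choice of instruments. We construct instruments under which the BLP moment is strongly monotone, market by market, in the price parameters and the $J\times J$ covariance matrix of utilities (Theorem 3.1). The same instruments work for every number of characteristics, every distribution of characteristics and demand shocks, and every pricing rule in a broad class. Observed shares need not be small, heterogeneity need not be weak, and the cost shocks may have small support.

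The second contribution is a global estimator. With $d_x$ characteristics and $T$ markets, it recovers market-specific demand with squared error of order $d_0\log(d_x\vee T)/T$ when the taste covariance has $d_0$ important entries. This rate is minimax optimal. Without sparsity, and for characteristics of bounded Euclidean length such as embeddings, the squared error is of order $T^{-1/2}$ for any $d_x$ (Theorems 4.1 and 4.2).

The third contribution concerns average elasticities and similar averages. In the embedding case they can be estimated at rate $T^{-1/2}$ with no sparsity. In the sparse case they admit normal confidence intervals when $d_0\log(d_x\vee T)=o(\sqrt T)$, the sparsity requirement of Jin (2026) (Theorem 4.3).

These results have a price. We assume full independence of the cost shocks, where Jin (2026) assumes mean independence. The price coefficient is bounded, and the number of products is fixed. Our constants do not depend on $d_x$ or $T$, but they may be very large, and the proof gives no usable numerical values. We report no simulations and make no claim about efficiency.

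**Literature Review.** First, the paper belongs to the literature on high-dimensional demand. Gillen et al. (2019) and Jin (2026) select controls for mean utility. Closest to us, Sawada and Kawaguchi (2020) group many attributes into a fixed number of known indices, with one random coefficient per index. They assume identification, and their estimator solves a nonconvex program. Monardo (2026) obtains a convex sieve estimator that scales in the number of products, but not in the number of characteristics.

Second, the paper relates to work on instruments and identification. Berry and Haile (2014) and Borusyak, Chen, Hull and Lei (2026) identify nonparametric demand under completeness or faithfulness. Our instruments are recentered in the sense of Borusyak, Caceres Bravo and Hull (2025). We take from them the idea of interacting rivals' cost shocks with endogenous characteristics. The proof also draws on identification at infinity (Chamberlain, 1986) and on the use of analyticity in mixed logit (Fox, Kim, Ryan and Bajari, 2012). What is new is that these devices yield global monotonicity with bounded instruments, so that extrapolation costs a constant and not a rate.

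Third, we use existing tools for estimation. Estimation through monotone operators follows Juditsky and Nemirovski (2019), and the LASSO analysis follows Bickel, Ritov and Tsybakov (2009). Forneron and Zhong (2023) obtain global convergence for GMM under an assumed global rank condition. Our debiasing step adapts balancing (Javanmard and Montanari, 2014), online debiasing (Deshpande, Javanmard and Mehrabi, 2023) and the approachability argument of Blackwell (1956).

**Organization of the Paper.** Section 2 sets out the model. Section 3 constructs the instruments. Section 4 treats estimation and inference, and Section 5 concludes. The appendices contain all proofs.

**Notation.** $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean (Frobenius) norm and inner product, $\|\cdot\|_q$ is the entrywise $\ell_q$ norm, and $A^*$ is the adjoint of $A$. $\mathbb E_T$ is the sample mean. Positive constants $c,C$ may change from line to line and never depend on $d_x$, $d_0$ or $T$. We write $a\lesssim_P b$ for $a=O_p(b)$. The data distribution may vary with $T$.

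## 2 BLP model with high-dimensional random coefficients

### 2.1 Framework

Each market has $J$ products and an outside good with utility $\epsilon_{i0t}$. Consumer $i$ has utility
$$u_{ijt}=\xi_{jt}-\alpha_i p_{jt}+x_{jt}'\nu_i+\epsilon_{ijt},\qquad \nu_i\sim N(0,\Sigma_0),\qquad \alpha_i=a(\tau_0,v_i).$$
Here $v_i\sim U(0,1)$, the $\epsilon_{ijt}$ are i.i.d. extreme value, and $\nu_i,v_i,\epsilon_i$ are independent. The function $a$ is known, and $\tau_0$ lies in a compact convex set $\mathcal T\subset\mathbb R^m$ with $m$ fixed. The term $\xi_{jt}$ contains the entire mean valuation of the product, including any function of $x_{jt}\in\mathbb R^{d_x}$. That function is never modeled or estimated.

Let $X_t$ have rows $x_{jt}'$. The parameter $\theta=(\tau,\Sigma)$ affects market $t$ only through the linear map
$$A_t\theta=A(X_t)\theta:=(\tau,\;X_t\Sigma X_t')\in\mathbb G:=\mathbb R^m\times\{\text{symmetric }J\times J\text{ matrices}\}.$$
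Fix $M\ge1$ and let $\Gamma=\mathcal T\times\{V\succeq0:\|V\|_\infty\le M\}$. For $\gamma=(\tau,V)\in\Gamma$, shares are
$$S_j(y,p;\gamma)=\mathbb E\,\pi_j,\qquad \pi_j=\frac{e^{y_j-\alpha p_j+U_j}}{1+\sum_k e^{y_k-\alpha p_k+U_k}},\qquad U\sim N(0,V),\quad\alpha=a(\tau,v).$$
Write $\pi_0=1-\sum_j\pi_j$. The map $y\mapsto S(y,p;\gamma)$ is a bijection from $\mathbb R^J$ onto the open simplex $\{s:s_j>0,\sum_j s_j<1\}$ (Berry, 1994). Denote its inverse by $y(s,p;\gamma)$.

We observe $(X_t,z_t,p_t,s_t)$, where $z_t\in\mathbb R^J$ contains one cost shock per product and
$$p_t=P_t(z_t),\qquad s_t=S(\xi_t,p_t;A_t\theta_0).$$
The unobserved *price schedule* $P_t$ gives the prices that would prevail at each value of the shocks. We call $(X_t,\xi_t,P_t)$ the *type* of market $t$. Its components may be arbitrarily dependent.

### 2.2 Conditions

**Condition 2.1 (Markets).**

(i) Markets are i.i.d., $z_t$ is independent of the type, and $\|\xi_t\|_\infty\le M$.

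(ii) One of two designs holds:

- **Design (S):** $\|x_{jt}\|_\infty\le1$. We set $\|\cdot\|=\|\cdot\|_1$ and $q=2\vee\log(d_x\vee T)$.
- **Design (D):** $|x_{jt}|\le1$. We set $\|\cdot\|=|\cdot|$ and $q=2$.

(iii) $\theta_0\in\Theta:=\mathcal T\times\{\Sigma\succeq0:\|\Sigma\|\le M\}$, and $\rho_T:=\sqrt{q/T}\to0$.

In both designs $A_t\Theta\subset\Gamma$ and $|A_t\theta|\le J\|\theta\|$.

**Condition 2.2 (Price coefficient).** Let $\ell(p;\tau)=-\log\mathbb E e^{-\alpha p}$.

(i) $a(\tau,v)\in[1/M,M]$, and $a$ has two continuous $\tau$-derivatives bounded by $M$. Also $P(\alpha\le\operatorname{ess\,inf}\alpha+h)\ge h/M$ for $0<h\le1$ and all $\tau$.

(ii) There are exponents $0\le\beta_1<\dots<\beta_m$ such that, for all $p\ge M$, all $\tau$ and all $i$,
$$M^{-1}p^{-\beta_i}\le\partial_p\partial_{\tau_i}\ell(p;\tau)\le Mp^{-\beta_i}.$$

**Remark 1.** This condition concerns only the chosen parametric family. Note that $\partial_p\ell=\mathbb E_p\alpha$, where $\mathbb E_p$ denotes the tilt by $e^{-\alpha p}$. Two classes qualify for $M$ large.

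- *Scale families.* Let $\alpha=\tau w$ with $\tau>0$. Here $w>0$ is known and is either finitely supported or has a density bounded above and below on a compact interval. Then $\partial_p\partial_\tau\ell=\mathbb E_pw-\tau p\operatorname{Var}_pw$ and $\operatorname{Var}_pw=O(p^{-2})$, so $\beta_1=0$. This covers a homogeneous coefficient and the specification $\tau/\text{income}$.
- *Exponential families.* Let $\alpha$ have density proportional to $h(\alpha)\exp\sum_i\tau_iT_i(\alpha)$ on a known interval $[\underline a,\bar a]\subset(0,\infty)$. Take $h>0$ and $T_i$ smooth, with $T_i(\alpha)\sim(\alpha-\underline a)^i$ at $\underline a$. Under the tilt, $p(\alpha-\underline a)$ tends to a standard exponential with all moments. Hence $\partial_p\partial_{\tau_i}\ell=\operatorname{Cov}_p(\alpha,T_i)=(i\cdot i!+o(1))p^{-i-1}$. This covers the truncated normal and truncated lognormal with both parameters unknown.

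**Condition 2.3 (Cost shocks and prices).**

(i) For all $z\in[0,\infty)^J$ and all $j$,
$$\max(0,\;z_j/M-M)\le P_{jt}(z)\le M(z_j+1).\tag{1}$$

(ii) $z_t$ is supported on $[0,1]^J$ and has a density of at least $1/M$ there.

(iii) For every $L$ there are constants $h_L,M_L>0$ such that each $P_t$ extends holomorphically to the $h_L$-neighborhood of $[0,L]^J$ in $\mathbb C^J$, with $|P_t|\le M_L$.

**Remark 2.** Part (i) is the only relevance requirement: prices eventually grow with costs. The units of $z$ are arbitrary, so part (ii) allows small shocks. Parts (i) and (iii) restrict pricing at cost levels that are never observed.

The condition holds for cost-plus pricing with endogenous markups that do not respond to the shocks. It also holds for multiproduct Bertrand pricing whenever the first-order conditions have a unique nondegenerate solution (Lemma A.5). The researcher need not know the conduct. Remark 4 drops part (iii) when the shocks have wide support.

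## 3 Monotone instruments

### 3.1 Construction

Let $\phi(z)$ collect the monomials in $z$ of degrees $1$ to $D_0$. Let $\mu$ and $\Omega$ be the mean and covariance matrix of $\phi(z_t)$. Given linear maps $\Pi_b:\mathbb R^J\to\mathbb G$, one for each monomial, define
$$W(z)=\sum_b\big[\Omega^{-1}(\phi(z)-\mu)\big]_b\,\Pi_b,\qquad g_t(\gamma)=W(z_t)\,y(s_t,p_t;\gamma).\tag{2}$$
The population moment function is
$$F(\theta)=\mathbb E\,A_t^*g_t(A_t\theta),\qquad\text{where } A_t^*(u,D)=(u,\;X_t'DX_t).$$
The instruments for $\Sigma$ are thus polynomials in the cost shocks interacted with $x_{jt}x_{kt}'$, and there is one moment per parameter. Since $\mathbb EW(z_t)=0$ and $y(s_t,p_t;A_t\theta_0)=\xi_t$, we have $\mathbb E[g_t(A_t\theta_0)\mid\text{type}]=0$ for every choice of the $\Pi_b$.

We measure errors by $Q(\Delta)=\mathbb E|A_t\Delta|^2$. Market-specific elasticities are Lipschitz in $A_t\theta$, so their mean squared error is at most $CQ(\theta-\theta_0)$.

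### 3.2 Theory for global identification

**Theorem 3.1 (Monotone instruments).** Suppose Conditions 2.1–2.3 hold. There exist $D_0$ and $(\Pi_b)$, depending only on $J$, $a$, $\mathcal T$ and the constants in those conditions, such that for every type, every $\gamma\in\Gamma$ and every $v\in\mathbb G$,
$$\big\langle v,\;\mathbb E[\partial_\gamma g_t(\gamma)\mid\text{type}]\,v\big\rangle\ge|v|^2.\tag{3}$$
Consequently, for all $\theta,\theta'\in\Theta$,
$$\langle\theta-\theta',\,F(\theta)-F(\theta')\rangle\ge Q(\theta-\theta').\tag{4}$$
In particular, $F(\theta)=0$ if and only if $\tau=\tau_0$ and $X_t\Sigma X_t'=X_t\Sigma_0X_t'$ almost surely.

The last statement is sharp, because such a $\theta$ gives the same demand as $\theta_0$ in every market.

**Remark 3.** The proof has two parts. Suppose first that product $k$ is expensive and all its rivals are far more expensive. Apart from a term that does not vary with costs, $y_j$ then responds to $V$ almost only through $V_{jk}$, and it increases in that entry. Finitely many such cost configurations give a monotone system (Lemma A.3).

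These configurations lie outside the support. Analyticity lets polynomial weights on the support reproduce them approximately (Lemma A.4). A fixed accuracy suffices, because the approximation affects only the Jacobian. The moment condition itself remains exactly valid.

**Remark 4 (Wide support).** Apply Lemma A.3 with $2M$ in place of $M$, and let $Z_n=z_n+[0,1]^J$. Suppose $z_t\ge0$ is bounded and $P(z_t\in Z_n)\ge c$ for each $n$. Then
$$W(z)=\sum_nB_n\,1\{z\in Z_n\}/P(z_t\in Z_n)$$
has mean zero and satisfies (3). Indeed, the left side of (3) is an average of the quadratic forms in that lemma. Conditions 2.3(ii)–(iii) are then unnecessary, and Bertrand firms may select among multiple equilibria in any measurable way. Theorems 4.1 and 4.3 hold as well, with the probabilities replaced by sample frequencies.

## 4 Estimation and inference

### 4.1 Estimation

Define $\hat W$ by replacing $\mu$ and $\Omega$ in (2) with sample moments, and let
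$$\hat F(\theta)=\mathbb E_T\,A_t^*\hat W(z_t)\,y(s_t,p_t;A_t\theta).$$
Starting from any $\theta^1\in\Theta$, compute
$$\theta^{n+1}=\arg\min_{\theta\in\Theta}\Big\{\tfrac12\big|\theta-\theta^n+\eta\hat F(\theta^n)\big|^2+\eta\lambda\|\theta\|\Big\},\qquad\hat\theta=\frac1N\sum_{n=1}^N\theta^n.\tag{5}$$
We take $\lambda=C_\lambda\rho_T$, $\eta=1/(C_\eta d_x^2)$ and $N=\lceil T/\eta\rceil$, with $C_\lambda,C_\eta$ sufficiently large constants. Each step requires $T$ share inversions of fixed dimension and one convex semidefinite program. We treat these operations as exact.

### 4.2 Theory for the convergence rates

**Condition 4.1 (Approximate sparsity).** Design (S) holds. There is a set $I$ of at most $d_0$ coordinates such that

(i) $\|\theta_{0,I^c}\|_1\le Md_0\rho_T$;

(ii) $\|\Delta_I\|_1^2\le Md_0\,Q(\Delta)$ whenever $\|\Delta_{I^c}\|_1\le7\|\Delta_I\|_1$.

**Remark 5.** Part (ii) is the usual compatibility condition. It involves only the distribution of $X_t$, and no instrument or nonlinear Jacobian. For example, it holds if $x_{1t}$ and $x_{2t}$ are independent with second-moment matrices $\succeq M^{-1/2}\mathrm{Id}$, since then $\mathbb E(x_{1t}'\Delta x_{2t})^2\ge|\Delta|^2/M$.

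**Theorem 4.1 (Rates).** Suppose Conditions 2.1–2.3 hold. Then $Q(\hat\theta-\theta_0)\lesssim_P\rho_T$. If Condition 4.1 also holds, then
$$Q(\hat\theta-\theta_0)\lesssim_P d_0\rho_T^2,\qquad\|\hat\theta-\theta_0\|_1\lesssim_P d_0\rho_T.$$

**Theorem 4.2 (Lower bound).** Let $J\ge2$, $d_x\to\infty$, $1\le k\le d_x/8$ and $k^2\log(d_x/k)\le T$. There is $c>0$ such that every estimator $\tilde\theta$ satisfies
$$\liminf_{T\to\infty}\;\sup\,P\Big(Q(\tilde\theta-\theta_0)\ge c\,\frac{k\log(d_x/k)}{T}\Big)\ge\frac12.$$
The supremum is over models satisfying Conditions 2.1–2.3 and 4.1 with $d_0=k+m$, for sufficiently large $M_L$.

When $d_x\ge T$, this matches the sparse rate in Theorem 4.1. Taking $k\asymp\sqrt{T/\log d_x}$ shows that the rate $\rho_T$ is then also optimal in design (S).

### 4.3 Inference

The target is $\vartheta_0=\mathbb E\,\psi(s_t,p_t,X_t;A_t\theta_0)$, where $\psi$ is known and is bounded together with its first two derivatives in $\gamma$. Examples are a coordinate of $\tau_0$, an average own- or cross-price elasticity, and an average share after a given price change. Split the markets into three folds of size $n=T/3$.

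- **Step A.** Compute $\hat W$ and $\hat\theta$ on the first fold. For any other market let $\hat y_t$, $\psi_t$ and $\dot\psi_t$ be $y$, $\psi$ and $\partial_\gamma\psi$ evaluated at $A_t\hat\theta$. Let $G_t=\hat W(z_t)\partial_\gamma y(s_t,p_t;A_t\hat\theta)$ and $\Lambda=2\sup|\partial_\gamma\psi|$.

- **Step B.** Index the second fold by $t=1,\dots,n$ and set $R_0=0$. Let $b_t$ be the gradient of $\|\cdot\|_q^2$ at $R_{t-1}$. With $0/0=0$, set
$$\omega_t(X)=-\Lambda\frac{A(X)b_t}{|A(X)b_t|},\qquad R_t=R_{t-1}+A_t^*\big(G_t^*\omega_t(X_t)-\dot\psi_t\big),\qquad\hat\omega=\frac1n\sum_t\omega_t.$$

- **Step C.** On the third fold, form the outer product $Y_t=\hat\omega(X_t)\hat y_t'$ and the scores
$$\hat\varphi_t=\psi_t-\langle\hat W(z_t)-\bar W,\;Y_t-\bar Y\rangle,$$
where bars denote means over this fold. Let $\hat\vartheta$ and $\hat v$ be the sample mean and variance of $\hat\varphi_t$.

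**Theorem 4.3 (Inference).** Suppose Conditions 2.1–2.3 hold. Then $\hat\vartheta-\vartheta_0=O_p(\rho_T)$, which is $O_p(T^{-1/2})$ in design (D) for any $d_x$.

Suppose also that Condition 4.1 holds, that $d_0\log(d_x\vee T)=o(\sqrt T)$, and that $\hat v\ge c$ with probability approaching one. Then
$$\sqrt{n/\hat v}\,(\hat\vartheta-\vartheta_0)\xrightarrow{d}N(0,1).$$

No sparsity is imposed on an inverse Jacobian or on any other debiasing matrix. Inequality (3) takes the place of such an assumption.

## 5 Conclusion

With independent cost shocks and a regular price response, the choice of instruments makes the Gaussian BLP model globally identified and globally solvable, for any number of random coefficients. Its convergence rates are then those of linear high-dimensional regression. Open problems include finding numerically well-behaved instruments that satisfy (3), letting the number of products grow, and allowing non-Gaussian tastes.

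## A Appendix: Lemmas

Conditions 2.1–2.3 are maintained, except that Lemma A.5 verifies part of Condition 2.3. Lemmas A.2 and A.3 use only Condition 2.2.

**Lemma A.1 (Regularity).**

(i) On compact sets of $(s,p)$ with $s$ in the open simplex, $y$, $\partial_sy$ and their first two $\gamma$-derivatives are bounded uniformly over $\Gamma$.

(ii) For each $L$, the functions
$$h(z)=\partial_\gamma y\big(S(\xi_t,P_t(z);A_t\theta_0),\,P_t(z);\,\gamma\big)$$
extend holomorphically to a common complex neighborhood of $[0,L]^J$, with a bound that is uniform over types and $\gamma\in\Gamma$.

**Lemma A.2 (Small shares).** Let $p\ge0$ and $\gamma\in\Gamma$. Put $\sigma_j=(1+p_j)s_j$, $\sigma=\sum_j\sigma_j$ and $\sigma_{-k}=\sigma-\sigma_k$. There is $c_0>0$ such that the following hold whenever $\sigma\le c_0$.

(i) $|\partial_{\tau_i}y_j-\partial_{\tau_i}\ell(p_j;\tau)|\le C(1+\|p\|_\infty)\sigma$.

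(ii) For symmetric $D$, write $\partial_Vy_j[D]=-\frac12D_{jj}+r_j$. Then $\|r\|_\infty\le C\sigma|D|$. Moreover, there are numbers $\kappa_{jk}\ge cs_k$ such that, for all $j,k$,
$$|r_j-\kappa_{jk}D_{jk}|\le C\sigma_k^2|D_{\cdot k}|+C\sigma_{-k}|D|,$$
where $D_{\cdot k}$ is the $k$th column of $D$.

Call $(s,p)$ *admissible at $z$* if $p$ satisfies the bounds (1) and $s=S(\xi,p;\gamma')$ for some $\|\xi\|_\infty\le M$ and $\gamma'\in\Gamma$.

**Lemma A.3 (A finite monotone design).** There are finitely many points $z_n\in[0,\infty)^J$ and linear maps $B_n:\mathbb R^J\to\mathbb G$ with $\sum_nB_n=0$ such that
$$\Big\langle v,\sum_nB_n\,\partial_\gamma y(s^n,p^n;\gamma)\,v\Big\rangle\ge2|v|^2$$
for all $\gamma\in\Gamma$, all $v\in\mathbb G$ and all pairs $(s^n,p^n)$ admissible at $z_n$.

**Lemma A.4 (Extrapolation).** Let $\mathcal U\subset\mathbb C^J$ be bounded, open and convex, and let it contain $[0,1]^J$ and a real point $z^*$. For each $\varepsilon>0$ there is a real polynomial $w$ with $\int_{[0,1]^J}w=1$ such that
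$$\Big|\int_{[0,1]^J}wh\,dz-h(z^*)\Big|\le\varepsilon\sup_{\mathcal U}|h|$$
for every holomorphic $h$ on $\mathcal U$ that is real at real points.

**Lemma A.5 (Bertrand pricing).** Let marginal costs be $mc_j=c_j^0+c_j^1z_j$, with $c^0_j\in[0,M]$ and $c^1_j\in[1/M,M]$, and let ownership be arbitrary. Every solution $p\ge mc$ of the Bertrand first-order conditions satisfies (1), with a larger $M$.

Suppose further that $(A_t\theta_0,\xi_t,c_t^0,c_t^1)$ lies in a fixed compact set on which, for each $z\ge0$, there is exactly one such solution, with nonsingular Jacobian. Then Condition 2.3(iii) holds.

## B Appendix: Proofs of Lemmas

**Proof of Lemma A.1.** The matrix $H=\partial_yS=\mathbb E[\operatorname{diag}\pi-\pi\pi']$ is positive definite because $\pi_0>0$. Gaussian integration by parts gives
$$\partial_VS[D]=\tfrac12\sum_{k,l}D_{kl}\,\partial_{y_k}\partial_{y_l}S\tag{6}$$
along every segment in $\Gamma$, including at singular $V$. The derivatives of $S$ that we need are therefore expectations of polynomials in $\pi$, $p$, $\alpha$ and the derivatives of $a$. The implicit function theorem, uniqueness of the inverse and compactness give (i).

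For (ii), consider complex $(y,p)$ with $|\operatorname{Im}y_j|+M|\operatorname{Im}p_j|<\pi/4$ for all $j$. Every exponential in $\pi_j$ has argument at most $\pi/4$ in absolute value, so $|\pi_j|\le\sqrt2$. Thus $S$ and $\partial_\gamma S$ are holomorphic and bounded on bounded parts of this region, uniformly in $\gamma$.

The pairs $(s,p)$ arising from $z\in[0,L]^J$ lie in a fixed compact set. Take one of them, with Jacobian $H_0$. By Cauchy's estimates, the map $y\mapsto y-H_0^{-1}(S(y,p;\gamma)-s)$ contracts a complex ball of fixed radius, for all complex $(s,p)$ within a fixed distance of that pair. Hence $y$ and $\partial_\gamma y=-H^{-1}\partial_\gamma S$ extend holomorphically, with uniform radius and bound.

Compose these extensions with $z\mapsto(S(\xi_t,P_t(z);A_t\theta_0),P_t(z))$, which is uniformly holomorphic by Condition 2.3(iii). The local extensions agree on overlaps because they agree at real points. ∎

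**Proof of Lemma A.2.**

*Step 1: A change of measure.* Put
$$\zeta_j=e^{U_j-V_{jj}/2-\alpha p_j+\ell(p_j)},\qquad b_j=e^{y_j+V_{jj}/2-\ell(p_j)},\qquad Z=\sum_lb_l\zeta_l.$$
Then $\mathbb E\zeta_j=1$, $\pi_0=1/(1+Z)$ and $\pi_j=b_j\zeta_j\pi_0$. Let $\tilde{\mathbb E}_j[\cdot]=\mathbb E[\zeta_j\,\cdot]$.

Condition 2.2(i) with $h=1/(1+p_l)$ gives $\zeta_l\le C(1+p_l)e^{U_l}$. Tilting by $\zeta_j$, or by $\zeta_j\zeta_k$, shifts the mean of $U$ by a bounded amount. Therefore
$$\tilde{\mathbb E}_j\zeta_l\le C(1+p_l),\qquad\tilde{\mathbb E}_j[\zeta_k\zeta_l]\le C(1+p_l)\,\tilde{\mathbb E}_j\zeta_k.\tag{7}$$
Both $e^{-\alpha p_j}$ and $e^{-\alpha p_k}$ decrease in $\alpha$, so they are positively correlated. It follows that $\tilde{\mathbb E}_j\zeta_k\ge e^{V_{jk}}\ge e^{-M}$.

The share equations read $b_j=s_j/\tilde{\mathbb E}_j\pi_0$. On the box $\prod_j[s_j,2s_j]$, (7) gives $\tilde{\mathbb E}_j\pi_0\ge1-\tilde{\mathbb E}_jZ\ge1-C\sigma\ge1/2$. By Brouwer's theorem and uniqueness of the inverse, $s_j\le b_j\le2s_j$.

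Let $\mathbb E_j[\cdot]=\mathbb E[\pi_j\,\cdot]/s_j=(b_j/s_j)\tilde{\mathbb E}_j[\pi_0\,\cdot]$. By (7),
$$\mathbb E_j\pi_l\le C\sigma_l,\qquad\mathbb E_j[\pi_k\pi_l]\le C\sigma_k\sigma_l.\tag{8}$$
Since $\pi_0^2\ge1-2Z$, we also have
$$\kappa_{jk}:=\mathbb E_j\pi_k\ge s_k\tilde{\mathbb E}_j[\zeta_k(1-2Z)]\ge s_k(1-C\sigma)e^{-M}\ge cs_k.$$

*Step 2: Derivative in $V$.* Let $d$ be the diagonal of $D$. Direct differentiation gives
$$\sum_{k,l}D_{kl}\partial_{y_k}\partial_{y_l}\pi_j=\pi_j\big[d_j-\pi'd-2(D\pi)_j+2\pi'D\pi\big],\qquad\partial_y\pi_j[u]=\pi_j(u_j-\pi'u).$$
Differentiate $S=s$ using (6), and substitute $\partial_Vy[D]=-d/2+r$. The terms in $d$ cancel, leaving
$$r_j=\mathbb E_j\big[(D\pi)_j-\pi'D\pi+\pi'r\big].\tag{9}$$
By (8),
$$|\mathbb E_j(D\pi)_j-\kappa_{jk}D_{jk}|\le C\sigma_{-k}|D|,\qquad|\mathbb E_j\pi'D\pi|\le C\sigma_k^2|D_{kk}|+C\sigma_{-k}|D|,$$
and $|\mathbb E_j\pi'r|\le C\sigma\|r\|_\infty$. For small $c_0$, (9) then gives $\|r\|_\infty\le C\sigma_k|D_{\cdot k}|+C\sigma_{-k}|D|$. Substituting this bound back into (9) proves (ii).

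*Step 3: Derivative in $\tau$.* Write $\dot y=\partial_{\tau_i}y$ and $\dot a=\partial_{\tau_i}a$. Differentiating $S=s$ gives
$$\dot y_j=p_j\mathbb E_j\dot a+\mathbb E_j[\pi'\dot y-\dot a\,\pi'p].$$
By (8), $\|\dot y\|_\infty\le C\|p\|_\infty$, and hence $|\dot y_j-p_j\mathbb E_j\dot a|\le C\|p\|_\infty\sigma$. Also $|\mathbb E_j\dot a-\tilde{\mathbb E}_j\dot a|\le C\tilde{\mathbb E}_j(1-\pi_0)\le C\sigma$. Since $\partial_{\tau_i}\ell(p_j)=p_j\tilde{\mathbb E}_j\dot a$, part (i) follows. ∎

**Proof of Lemma A.3.** An admissible pair satisfies $ce^{-Mp_j}\le s_j\le Ce^{-p_j/M}$. The upper bound drops the denominator of $\pi_j$. The lower bound uses $p\ge0$ and an event $\{\|U\|_\infty\le C\}$ of probability at least $1/2$. By (1),
$$s_j\ge ce^{-Cz_j},\qquad(1+p_j)^2s_j\le Ce^{-cz_j}.\tag{10}$$
So Lemma A.2 applies once all coordinates of $z$ are large.

A *contrast* is an operator $\mathcal Bh=\sum_nB_nh(z_n)$ with $\sum_nB_n=0$. We apply contrasts to derivatives of $y$ at admissible pairs. All bounds below are uniform in those pairs and in $\gamma$.

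*Step 1: The covariance block.* For $u'>u$, let $z^{(0)}=u'\mathbf 1$. Let $z^{(k)}$ have $k$th coordinate $u$ and all other coordinates $u'$. Define $\mathcal Bh$ as the symmetric part of the matrix with $(j,k)$ entry $h_j(z^{(k)})-h_j(z^{(0)})$.

The terms $-D_{jj}/2$ in Lemma A.2(ii) cancel in this difference. At $z^{(k)}$, (10) gives $\sigma_k^2\le Ce^{-cu}s_k$ and $\sigma_{-k}\le Ce^{-cu'}$. Therefore
$$\langle D,\mathcal B\,\partial_Vy[D]\rangle\ge\sum_k(c-Ce^{-cu})\,s_k^{(k)}|D_{\cdot k}|^2-Ce^{-cu'}|D|^2,$$
where $s_k^{(k)}\ge ce^{-Cu}$ is the share of product $k$ at $z^{(k)}$. Fix $u$ large, and then $u'$ large. The right side is then at least a positive multiple of $|D|^2$, and after rescaling it is at least $|D|^2$.

*Step 2: The price parameters.* We add the coordinates $\tau_m,\tau_{m-1},\dots,\tau_1$ in this order. Suppose $\mathcal B$ takes values in the subspace of coordinates $(\tau_{i+1},\dots,\tau_m,V)$ and satisfies $\langle v,\mathcal B\,\partial_\gamma y\,v\rangle\ge|v|^2$ on that subspace. It involves finitely many points, so $|\mathcal B\,\partial_{\tau_i}y|\le K_0$ for some constant $K_0$. Define
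$$\mathcal N_uh=u^{\beta_i-1}\big[h_1(4M^2u\mathbf 1)-h_1(u\mathbf 1)\big].$$
For large $u$, the prices of product 1 at these two points lie in $[u/(2M),8M^3u]$, and the price at the larger point exceeds the other by at least $Mu$. Integrate Condition 2.2(ii) between these prices and apply Lemma A.2 and (10). This gives
$$\mathcal N_u\partial_{\tau_i}y\ge c_1>0,\qquad|\mathcal N_u\partial_{\tau_l}y|\le Cu^{\beta_i-\beta_l}\ \ (l>i),\qquad|\mathcal N_u\partial_Vy[D]|\le Cu^{\beta_i-1}e^{-cu}|D|,$$
with $c_1$ independent of $u$. The last two bounds vanish as $u\to\infty$.

Choose $K_1$ with $K_1c_1\ge\frac12+\frac12(K_0+1)^2$. Then choose $u$ so large that $|K_1\mathcal N_u\partial_\gamma y\,v|\le|v|$ on the old subspace. At a vector $(t,v)$, where $t$ is the $\tau_i$ coordinate, the quadratic form of the contrast $(K_1\mathcal N_u,\mathcal B)$ is at least
$$K_1c_1t^2-(K_0+1)|t||v|+|v|^2\ge\tfrac12(t^2+|v|^2).$$
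Rescale and continue. After $m$ steps, a final rescaling gives the lemma. ∎

**Proof of Lemma A.4.** Consider the Hilbert space of square-integrable holomorphic functions on $\mathcal U$. Evaluation at $z^*$ is a bounded functional on this space, and so is $h\mapsto\int_{[0,1]^J}wh$ for every polynomial $w$.

A function annihilated by all the latter functionals vanishes on $[0,1]^J$, and hence on $\mathcal U$. These functionals therefore form a dense subspace of the dual, and they approximate evaluation at $z^*$ in norm. The $L^2(\mathcal U)$ norm is at most $C\sup_{\mathcal U}|h|$, so the stated inequality holds for some complex polynomial $w$, with $\varepsilon/2$ in place of $\varepsilon$.

Replace $w$ by its real part. Taking $h\equiv1$ shows that $|\int w-1|\le\varepsilon/2$. Adding the constant $1-\int w$ to $w$ completes the proof. ∎

**Proof of Lemma A.5.** Write $m_j=p_j-mc_j\ge0$. The first-order condition for product $j$ is
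$$m_j\mathbb E[\alpha\pi_j]=s_j+\sum_{k}m_k\mathbb E[\alpha\pi_j\pi_k],$$
where the sum runs over the products of the same firm, including $j$. Hence $m_j\ge1/M$. For the product with the largest markup, the same equation gives $m_j\le Ms_j/\mathbb E[\pi_j\pi_0]$.

Since $p\ge0$, we have $\pi_0\ge\underline\pi(U):=(1+\sum_ke^{M+U_k})^{-1}$. By independence of $\alpha$ and $U$,
$$\mathbb E[\pi_j\pi_0]/s_j\ge\mathbb E[e^{U_j}\underline\pi^2]/\mathbb Ee^{U_j}\ge c.$$
Markups are thus bounded, which gives (1).

The solutions with $z\in[0,L]^J$ form a compact set, so their inverse Jacobians are bounded. The contraction argument of Lemma A.1 yields bounded holomorphic branches of uniform radius. Because $m_j\ge1/M$, these branches satisfy $p>mc$ at nearby real $z$. By uniqueness they coincide there with $P_t$. ∎

## C Appendix: Proofs of Main Theorems

**Proof of Theorem 3.1.**

*Step 1: Moving the design into the support.* Take $(z_n,B_n)$ from Lemma A.3, and choose $L\ge1$ with all $z_n\in[0,L]^J$. Let $h$ be any of the functions in Lemma A.1(ii). Apply Lemma A.4 to each $z_n$, obtaining polynomials $w_n$, and put $B(z)=\sum_nw_n(z)B_n$. With integrals taken over $[0,1]^J$, we have $\int B=0$. For $\varepsilon$ small enough,
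$$\Big\langle v,\Big(\int Bh\Big)v\Big\rangle\ge\tfrac32|v|^2$$
for all $v$, uniformly in $h$.

*Step 2: Removing dependence on the density of $z_t$.* Let $\mathcal Ph$ be the least-squares projection of $h(z_t)$ on $(1,\phi(z_t))$. The functions $h$ are uniformly bounded and uniformly Lipschitz on the cube. Their best uniform approximation error by polynomials of degree $D_0$ is thus at most some $\varepsilon(D_0)\to0$. By Condition 2.3(ii),
$$\Big|\int B\,(h-\mathcal Ph)\Big|\le C\sqrt M\,\varepsilon(D_0)\le\tfrac12$$
for $D_0$ large. This choice of $D_0$ does not depend on the density.

Set $\Pi_b=\int B\phi_b$. The slope coefficients of $\mathcal Ph$ are $\Omega^{-1}\operatorname{Cov}(\phi,h)$, and $\int B=0$. Hence $\int B\,\mathcal Ph=\mathbb E[W(z_t)h(z_t)]$. Since $z_t$ is independent of the type, this is $\mathbb E[\partial_\gamma g_t(\gamma)\mid\text{type}]$, and (3) follows.

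*Step 3: Monotonicity.* Integrate (3) along the segment from $A_t\theta'$ to $A_t\theta$, which lies in $\Gamma$, and average over types. This gives (4). Since $F(\theta_0)=0$, every root satisfies $Q(\theta-\theta_0)=0$. The converse is immediate. ∎

The remaining proofs use the standard smoothness inequality for $q\ge2$:
$$\|R+Y\|_q^2\le\|R\|_q^2+\big\langle\nabla\|R\|_q^2,\,Y\big\rangle+(q-1)\|Y\|_q^2.\tag{11}$$
In both designs the dual norm satisfies $\|\cdot\|_*\le\|\cdot\|_q\le C\|\cdot\|_*$. Thus a sum of $n$ martingale differences, each bounded in $\|\cdot\|_*$, has expected dual norm at most $C\sqrt{qn}$.

**Proof of Theorem 4.1.**

*Step 1: Uniform sampling error.* Let $e=\sup_\Theta\|\hat F(\theta)-F(\theta)\|_*$. The matrix $\Omega$ has fixed dimension and eigenvalues bounded below, so $\sup_z|\hat W-W|=O_p(T^{-1/2})$. As $y$ is bounded, replacing $\hat W$ by $W$ changes $e$ by $O_p(T^{-1/2})$. It remains to bound
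$$\sup_{\theta\in\Theta,\;\|\Delta\|\le1}(\mathbb E_T-\mathbb E)\big\langle A_t\Delta,\,g_t(A_t\theta)\big\rangle.$$
By Lemma A.1, the summand is bounded and Lipschitz in $(A_t\Delta,A_t\theta)$.

We use the vector contraction inequality of Maurer (2016). It states that for $C$-Lipschitz functions $f_t$ of vectors $u_t$,
$$\mathbb E\sup_u\sum_t\varepsilon_tf_t(u_t)\le\sqrt2\,C\;\mathbb E\sup_u\sum_{t,k}\varepsilon_{tk}u_{tk},$$
where the $\varepsilon$'s are independent signs. After symmetrization, the expected supremum is at most $CT^{-1}\mathbb E\|\sum_tA_t^*\varepsilon_t\|_*\le C\rho_T$, with $\varepsilon_t$ now a vector of signs in an orthonormal basis of $\mathbb G$. The bounded differences inequality then gives
$$e\le C\rho_T+O_p(T^{-1/2}).\tag{12}$$

*Step 2: The iteration.* Write $\Delta_n=\theta^n-\theta_0$ and
$$R(\Delta)=e\|\Delta\|+\lambda\big(\|\theta_0\|-\|\theta_0+\Delta\|\big).$$
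The optimality condition for (5), tested at $\theta_0$, gives
$$|\Delta_{n+1}|^2\le\langle\Delta_n-\eta F(\theta^n),\Delta_{n+1}\rangle+\eta R(\Delta_{n+1}).$$
Hence $|\Delta_{n+1}|^2\le|\Delta_n-\eta F(\theta^n)|^2+2\eta R(\Delta_{n+1})$.

Since $g_t$ is Lipschitz and $F(\theta_0)=0$, we have $|F(\theta^n)|^2\le Cd_x^2Q(\Delta_n)$. Together with (4) and the choice of $\eta$, this yields
$$|\Delta_{n+1}|^2\le|\Delta_n|^2-\eta Q(\Delta_n)+2\eta R(\Delta_{n+1}).$$
Sum over $n$. On the event $e\le1$, both $|\Delta_1|$ and $|R(\Delta_n)|$ are bounded, so
$$\frac1N\sum_{n=1}^N\big[Q(\Delta_n)-2R(\Delta_n)\big]\le\frac{C}{\eta N}\le\frac CT.\tag{13}$$

*Step 3: The rates.* We always have $R(\Delta_n)\le C(e+\lambda)$. The first claim follows from (12), (13) and convexity of $Q$.

In design (S), $q\to\infty$, so (12) gives $e\le\lambda/2$ with probability approaching one. On this event,
$$Q(\Delta)-2R(\Delta)\ge\tfrac12\big[Q(\Delta)+\lambda\|\Delta\|_1\big]+\tfrac12\big[Q(\Delta)+\lambda\|\Delta_{I^c}\|_1-7\lambda\|\Delta_I\|_1\big]-4\lambda\|\theta_{0,I^c}\|_1.$$
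The second bracket is nonnegative if $\|\Delta_{I^c}\|_1>7\|\Delta_I\|_1$. Otherwise, Condition 4.1(ii) bounds it below by $Q-7\lambda\sqrt{Md_0Q}\ge-\frac{49}{4}Md_0\lambda^2$. Now (13), Condition 4.1(i) and convexity give
$$Q(\hat\theta-\theta_0)+\lambda\|\hat\theta-\theta_0\|_1\le Cd_0\rho_T^2.\qquad∎$$

**Proof of Theorem 4.2.** Fix $\tau_0$. Let $X_t$ have independent sign entries, let $z_t$ be uniform, and let $P_t(z)=z$. Let $\xi_t$ be independent of these, with density $f^2$, where $f\ge0$ is Lipschitz on $\mathbb R^J$ and vanishes outside $[-1,1]^J$.

For a set $I$ of $k$ characteristics, let $\Sigma_I=\varsigma\operatorname{diag}(1_I)$ with $\varsigma=c_2\sqrt{\log(d_x/k)/T}$ and $c_2\le1/2$. Then $k\varsigma\le1$, and $Q(\Delta)\ge|\Delta|^2$, so all the conditions hold.

Put $V^\circ=k\varsigma\,\mathrm{Id}$ and $d=|X_t\Sigma_IX_t'-V^\circ|$. This difference has zero diagonal, and each other entry is a sum of $k$ independent terms $\pm\varsigma$. With $\varepsilon=k\varsigma^2\le1/4$, we have $\mathbb Ed^2\le C\varepsilon$ and $\mathbb Ed^4\le C\varepsilon^2$.

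Given $(X_t,z_t)$, observing $s_t$ is equivalent to observing $w=y(s_t,z_t;\tau_0,V^\circ)$. The variable $w$ lies in a fixed box $\mathcal Y\supset[-1,1]^J$. By Lemma A.1(i), the diffeomorphism $w\mapsto\xi_t$ is within $Cd$ of the identity in $C^1(\mathcal Y)$. The conditional density $f_I$ of $w$ therefore satisfies $|\sqrt{f_I}-f|\le Cd$ on $\mathcal Y$.

Take the reference density $f^\circ=(1-\varepsilon)f^2+\varepsilon/\operatorname{vol}(\mathcal Y)$ on $\mathcal Y$. Then
$$\frac{(f_I-f^\circ)^2}{f^\circ}\le C\,\frac{d^2f^2+d^4+\varepsilon^2}{f^2+\varepsilon}\le C\big(d^2+d^4/\varepsilon+\varepsilon\big).$$
The Kullback–Leibler divergence is at most the $\chi^2$ divergence. For the whole sample it is thus at most $CT\varepsilon=Cc_2^2k\log(d_x/k)$.

By the sparse Varshamov–Gilbert bound, there are at least $\exp\{ck\log(d_x/k)\}$ sets $I$ whose pairwise symmetric differences have size at least $k/2$. The corresponding parameters are separated by $Q\ge k\varsigma^2/2$. For $c_2$ small, Fano's inequality gives the result. ∎

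**Proof of Theorem 4.3.** Condition on the first fold. With probability approaching one, $\hat W$ is bounded and so close to $W$ that (3) gives
$$\langle v,\mathbb E[G_t\mid\text{type}]v\rangle\ge\tfrac12|v|^2\quad\text{for all }v.\tag{14}$$
We work on this event, and write $\Delta=\hat\theta-\theta_0$.

*Step 1: Balance.* In Step B, the vector $v_t=A_tb_t$ is determined by the past and by $X_t$. By (14),
$$\mathbb E\big[\langle b_t,R_t-R_{t-1}\rangle\mid\text{past}\big]\le\mathbb E\Big[-\tfrac\Lambda2|v_t|+|\dot\psi_t||v_t|\;\Big|\;\text{past}\Big]\le0.$$
The increments are bounded, so (11) gives $\mathbb E\|R_n\|_q^2\le Cqn$.

Let $\bar R=\mathbb E[A_t^*(G_t^*\hat\omega(X_t)-\dot\psi_t)]$, where the expectation is over a fresh market. By linearity in $\omega$, the conditional means of the increments of $R$ sum to $n\bar R$. So $R_n-n\bar R$ is a sum of bounded martingale differences, and
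$$\|\bar R\|_*=O_p(\rho_T).$$

*Step 2: Bias.* Condition also on the second fold. Let $W_t^\circ=\hat W(z_t)-\mathbb E\hat W(z_t)$ and
$$\varphi_t=\psi_t-\langle W_t^\circ,\;Y_t-\mathbb EY_t\rangle.$$
On the third fold the $\varphi_t$ are i.i.d. and bounded. Moreover, $\hat\vartheta=\bar\varphi+O_p(1/T)$ and $\hat v=\operatorname{Var}\varphi_t+o_p(1)$.

Independence of $z_t$ and the type gives $\mathbb E\langle\hat\omega(X_t),W^\circ_t\xi_t\rangle=0$. Expand $\psi$ and $y$ to second order around $A_t\hat\theta$, and use $|\mathbb E\hat W(z_t)|=O_p(T^{-1/2})$. We obtain
$$\mathbb E\varphi_t-\vartheta_0=-\langle\bar R,\Delta\rangle+O_p(T^{-1/2})\|\Delta\|+O(Q(\Delta)).$$
Hence
$$|\mathbb E\varphi_t-\vartheta_0|\lesssim_P\rho_T\|\Delta\|+Q(\Delta).\tag{15}$$

*Step 3: Conclusion.* Since $\|\Delta\|\le C$, Theorem 4.1 makes (15) $O_p(\rho_T)$. Also $\bar\varphi-\mathbb E\varphi_t=O_p(T^{-1/2})$, which proves the first claim.

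Under Condition 4.1, (15) is $O_p(d_0\rho_T^2)=o_p(T^{-1/2})$. The Lindeberg central limit theorem, applied conditionally to the bounded variables $\varphi_t$, proves the second claim. ∎
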